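\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ff}{\mathbf f}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
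\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Subvarieties of moduli under change of polarization]
{Blowing-ups connecting moduli of sheaves of any rank, and Donaldson polynomials of their subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(H)$ and $M(H')$ be the moduli schemes of semistable sheaves of a fixed type for two arbitrary polarizations of a projective scheme. Using elementary transforms, we construct one scheme which is an iterated blowing-up of both, along centers given by Quot-schemes. On a surface with $p_g>0$ we then prove that every subvariety of $M(H)$ of dimension greater than $(2r-1)\Delta+\mathrm{const}$ has the same Donaldson polynomial as its strict transform in $M(H')$. Here $r$ is the rank and $\Delta$ the discriminant. This bound is optimal up to the constant. In rank two, each irreducible component of each exceptional divisor contributes zero to the wall-crossing formula when $c_2$ is large.
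\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective scheme over $\CC$. For an ample line bundle $H$, let $M_H(v)$ be the projective moduli scheme of $H$-semistable sheaves of type $v$. (The terminology is fixed in Section \ref{s:back}.) Take two ample line bundles $H_1$ and $H_2$, in any position with respect to the walls. The classes which are S-equivalence classes for both $H_1$ and $H_2$ form a common open subscheme $U$ of $M_{H_1}(v)$ and $M_{H_2}(v)$. It contains every sheaf which is stable for both. Our first result connects the two moduli schemes.

\begin{thm}\label{thm:A}
There is a diagram
\begin{equation}\label{eq:roof}
M_{H_1}(v)\longleftarrow \widehat M\longrightarrow M_{H_2}(v)
\end{equation}
in which each arrow is a finite sequence of blowing-ups and is an isomorphism over $U$. For each arrow, the union of the exceptional divisors is $\widehat M\setminus U$. Every center is obtained, by descent and pull-back, from a relative Quot-scheme of maximal destabilizing subsheaves.

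If both schemes are fine moduli schemes of stable sheaves, then the centers are such Quot-schemes themselves. In this case each universal sheaf is obtained on $\widehat M$ from the other, up to a line bundle, by elementary transforms along exceptional divisors.
\end{thm}

Now let $X$ be a nonsingular surface and $v=(r,c_1,c_2)$ with $r\ge2$. Put $\Delta=c_2-\frac{r-1}{2r}c_1^2$. Donaldson polynomials are the integrals over the moduli scheme of products of the classes $\mu(\alpha)$, and it is known that they do not depend on the polarization when $p_g(X)>0$. Our main result says that this is a property of all sufficiently large subvarieties.

\begin{thm}\label{thm:B}
Suppose that $p_g(X)>0$, and let $\cS\subset\Amp(X)$ be compact. There is a constant $d_0=d_0(X,r,\cS)$ with the following property. Let $H_1$ and $H_2$ have positive multiples in $\cS$, let $c_1$ and $c_2$ be arbitrary, and let $Z_1\subset M_{H_1}(v)$ be any subvariety with
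\begin{equation}\label{eq:range}
\dim Z_1>(2r-1)\Delta+d_0 .
\end{equation}
Then a general member of $Z_1$ is slope-stable for both $H_1$ and $H_2$, and the strict transform $Z_2\subset M_{H_2}(v)$ of $Z_1$ satisfies
\[ \int_{Z_1}\gamma=\int_{Z_2}\gamma \]
for every tautological class $\gamma$ defined on both moduli schemes. In particular, if $H_1$ and $H_2$ lie on no wall, this holds for all products of classes $\mu(\alpha)$ with $\alpha\in\NS(X)$.
\end{thm}

The article is arranged as follows. In Section \ref{s:center} we blow up the locus of the most unstable members of a family, and show that an elementary transform then lowers the instability. This leads to Theorem \ref{thm:A} in Section \ref{s:roof}. In Section \ref{s:count} we estimate the number of extensions whose class is annihilated by a two-form. In Section \ref{s:inc} we deduce that large cycles on an exceptional divisor are divisible by the $p_g$-th power of a hyperplane class. Theorem \ref{thm:B} follows in Section \ref{s:don}.

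There we also treat the case $(r,c_1)=(2,0)$ studied by Yamada \cite{Ya1}. In that case a wall is crossed by a sequence of diagrams $M_-\leftarrow\widetilde M\to M_+$. The exceptional divisors are disjoint unions of divisors $D^{\ff}$, indexed by triples $\ff=(f,m,n)$ in which $f$ defines the wall. We write $\mu_\pm$ for the pull-backs to $\widetilde M$ of the $\mu$-maps of $M_\pm$, and $C(c_2,\ff)$ for the contribution of $D^{\ff}$ to the change of the Donaldson polynomial.

\begin{thm}\label{thm:C}
Suppose that $p_g(X)>0$, and let $\cS\subset\Amp(X)$ be compact. There is a constant $d_0=d_0(X,\cS)$ with the following property. Assume that the wall defined by $f$ meets $\cS$, and let $V\subset D^{\ff}$ be a subvariety of dimension $k-1$ with $k>3c_2+d_0$. Then for every $\alpha\in\NS(X)$ the polynomial
\begin{equation}\label{eq:poly}
\sum_{i=0}^{k-1}\bigl(\mu_+(\alpha)^i\cdot\mu_-(\alpha)^{k-1-i}\cdot V\bigr)\,x^i
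\end{equation}
is divisible by $(x-1)^{p_g}$. In particular, if $c_2$ is large with respect to $\cS$, then $C(c_2,\ff)=0$ for all such $\ff$, and each irreducible component of $D^{\ff}$ contributes zero.
\end{thm}

Let us comment on the hypotheses. For large $\Delta$ the moduli scheme has dimension $2r\Delta+\mathrm{const}$, so \eqref{eq:range} allows every codimension up to $\Delta-\mathrm{const}$. In Section \ref{s:sharp} we show that this is optimal up to the constant, in every rank and on every surface with $p_g>0$ and Picard number at least two. The exponent $p_g$ in Theorem \ref{thm:C} is also optimal (Remark \ref{rem:order}). In \cite[Proposition 0.1]{Ya1} the equality $C(c_2,\ff)=0$ was obtained under four further assumptions: $q(X)=0$, the existence of a nonsingular canonical curve, local constancy of the dimensions of two $\Ext^1$ groups, and $-f^2>\frac43c_2+O(\sqrt{c_2})$. Theorem \ref{thm:C} needs none of them.

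We turn to earlier work. Matsuki and Wentworth \cite{MW} related $M_{H_1}(v)$ and $M_{H_2}(v)$ on a surface by variation of GIT quotients, and Greb, Ross and Toma \cite{GRT} did so in all dimensions. Descriptions by blowing-ups and elementary transforms were known on surfaces. In rank two they are due to Ellingsrud--G\"ottsche \cite{EG} and Friedman--Qin \cite{FQ} for good walls, and to Yamada \cite{Ya1} for all walls. In higher rank, Yamada \cite{Ya2} connected auxiliary moduli schemes of sheaves with flag by a zigzag of blowing-ups. Theorem \ref{thm:A} concerns the moduli schemes themselves, in any dimension. Its content is the description of the centers and of the universal sheaves, since some common blowing-up exists for general reasons. The proof combines Langton's algorithm \cite{La} with the non-splitting lemma of \cite[Section 3]{Ya1}. For a related procedure over a discrete valuation ring, see \cite[Section 6]{AHH}.

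For $p_g>0$, Mochizuki \cite{Mo} proved in every rank and for every $c_2$ that the invariants defined by the virtual fundamental class do not depend on a generic polarization; see also Joyce \cite{Jo}. When $\Delta$ is large, this corresponds to the case of Theorem \ref{thm:B} in which $Z_1$ is the whole moduli scheme with fixed determinant. Their proofs use virtual localization, and so they need a perfect obstruction theory, which an arbitrary subvariety does not carry. We work with ordinary cycles. We take from \cite{Ya1} the incidence relation of Lemma \ref{lem:trace} and the idea of studying multiplication by a two-form. The use of flags, and of the Euler class of their relative tangent bundle, comes from \cite{Mo} and \cite{Ya2}. Elementary transforms along curves were used for dimension estimates by O'Grady \cite{OG}.

\begin{notation}
Schemes are of finite type over $\CC$, points are closed points, and subvarieties are closed and integral. We write $X_S=X\times S$, and we often omit pull-backs. Stability without qualification is Gieseker stability. The $H$-slope is denoted by $\slp_H$, since $\mu$ is reserved for the $\mu$-map. We put $\PP(\cA)=\Proj\operatorname{Sym}\cA$, and $\hom$, $\ext^i$ are the dimensions of $\Hom$, $\Ext^i$. Statements of \cite{Ya1} and \cite{Ya2} are numbered as in the arXiv versions.
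\end{notation}

\section{Background materials}\label{s:back}

The \emph{type} of a pure sheaf $E$ is the function $V\mapsto\chi(E\otimes V)$ on vector bundles. For a torsion-free sheaf on a nonsingular surface it amounts to $(r,c_1,c_2)$ with $c_1\in\Num(X)$. The moduli scheme with fixed determinant is then a closed subscheme of $M_H(v)$. We refer to \cite{HL} for the construction of $M_H(v)$, and to \cite[Section 4.C]{HL} for walls.

Let $\cE$ be an $S$-flat sheaf on $X_S$ and $D\subset S$ an effective Cartier divisor. Given an exact sequence $0\to\cF\to\cE|_D\to\cG\to0$ of $D$-flat sheaves, the \emph{elementary transform} of $\cE$ is $\cW=\Ker(\cE\to\cG)$.

\begin{lem}\label{lem:elm}
The sheaf $\cW$ is $S$-flat, and there is an exact sequence
\begin{equation}\label{eq:W}
0\longrightarrow\cG(-D)\longrightarrow\cW|_D\longrightarrow\cF\longrightarrow0 .
\end{equation}
The formation of $\cW$ commutes with every base change $S'\to S$ under which $D$ remains a Cartier divisor.
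\end{lem}

\begin{proof}
Let $t$ be a local equation of $D$. The filtration $t\cW\subset t\cE\subset\cW$ gives \eqref{eq:W}. Thus $\cW|_D$ is $D$-flat. Since $t$ is not a zero-divisor on $\cW$, the local criterion shows that $\cW$ is $S$-flat. The last assertion holds because $\operatorname{Tor}_1^S(\cG,\OO_{S'})=\cG\otimes\operatorname{Tor}_1^S(\OO_D,\OO_{S'})=0$.
\end{proof}

In the rest of this section $X$ is a nonsingular surface with a very ample line bundle $\OO(1)$.

\begin{defn}
For a flat family $\cE$ of sheaves of rank $r$ over $S$, put $\overline{\ch}(\cE)=\ch(\cE)\exp(-c_1(\cE)/r)$. A \emph{tautological class} $\gamma$ is a polynomial in the slant products $\overline{\ch}_i/\alpha$ with $\alpha\in H_*(X,\QQ)$. It assigns a class $\gamma(\cE)\in H^*(S,\QQ)$ to each family. We say that $\gamma$ is \emph{defined on} $M_H(v)$ if some class in $H^*(M_H(v),\QQ)$ pulls back to $\gamma(\cE)$ for every family $\cE$ of $H$-semistable sheaves of type $v$.
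\end{defn}

If all semistable sheaves are stable, then every tautological class is defined on $M_H(v)$. For $\alpha\in\NS(X)$ we put $\mu(\alpha)=-\overline{\ch}_2/\alpha$. It is a rational multiple of the class of a determinant line bundle, which descends to $M_H(v)$ if $H$ lies on no wall; see \cite{Li} and \cite[Section 8.1]{HL}.

Next we recall sheaves with flag. Fix $v$ and ample line bundles $H$, $H'$. Consider the $H$-slope-semistable sheaves of type $v$, their saturated subsheaves of the same slope, and the corresponding quotients. These form a bounded family. Take $n_0$ large with respect to it, and put $V_E=H^0(E(n_0))$. For $E$ of type $v$ let
\[ N=\dim V_E,\qquad \varphi=N(N-1)/2 . \]
A \emph{sheaf with flag} of type $v$ is such a sheaf $E$ together with a complete flag $\Gamma_1\subset\dots\subset\Gamma_N=V_E$. The above subsheaves and quotients receive the induced filtrations. For $\sigma=(s,\delta_1,\dots,\delta_N)$ with $\delta_i>0$, put
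\[ \nu_\sigma(F)=\frac1{\rk F}\Bigl(\chi(F)+s\,c_1(F)\cdot H'+\sum_i\delta_i\dim\Gamma_i(F)\Bigr). \]
We call $(E,\Gamma_\bullet)$ \emph{$\sigma$-stable} if $\nu_\sigma(F)<\nu_\sigma(E)$ for all saturated $0\ne F\subsetneq E$ with $\slp_HF=\slp_HE$.

We shall use the following results of \cite[Proposition 2.6, Corollary 2.7, Propositions 3.2 and 3.3, Lemma 4.1]{Ya2}. To match the notation there, replace $E$ by $E(n_0)$ and take $L(n_0)$ and $C$ to be multiples of $H'$.

\begin{fact}\label{fact}
Let $s$ range over a bounded open interval. Finitely many hyperplanes, none of the form $s=\mathrm{const}$, divide the space of parameters into chambers with the following properties.
\begin{enumerate}
\item For a rational $\sigma$ in a chamber, the $\sigma$-stable sheaves with flag have a projective fine moduli scheme $M_{H,\sigma}$. It depends only on the chamber.
\item Let $M_\pm$ correspond to parameters $\sigma_\pm$ in adjacent chambers. A closed subscheme $P\subset M_-$ represents the flat families of $\sigma_+$-destabilizing subobjects. Its points are the objects which are not $\sigma_+$-stable.
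\item Let $0\to F\to E\to G\to0$ be the sequence given by a point of $P$. Then $F$ and $G$ are torsion-free with the same $H$-slope as $E$. No nonzero homomorphism $F\to G$ respects the flags. Every nontrivial extension $0\to G\to W\to F\to0$ of sheaves with flag is $\sigma_+$-stable.
\end{enumerate}
\end{fact}

For such $F$ and $G$, let $\Hom^+(V_F,V_G)$ be the quotient of $\Hom(V_F,V_G)$ by the maps respecting the filtrations. Homomorphisms $F\to G$ and extensions $0\to G\to W\to F\to0$ of sheaves with flag are given by $H^0$ and $H^1$ of the complex
\begin{equation}\label{eq:cone}
\operatorname{Cone}\bigl(R\Hom(F,G)\to\Hom^+(V_F,V_G)\bigr)[-1],
\end{equation}
and the same holds in families \cite[Section 4]{Ya2}. Indeed, the flags in $V_W$ inducing the given ones form a torsor under $\Hom^+(V_F,V_G)$. In particular, $H^1$ of \eqref{eq:cone} maps onto $\Ext^1(F,G)$.

The filtrations of $V_F$ and $V_G$ jump at complementary subsets $I_F$ and $I_G$ of $\{1,\dots,N\}$. The dimension $h$ of $\Hom^+(V_F,V_G)$ is the number of pairs $(i,j)\in I_F\times I_G$ with $i<j$. Hence, for a fixed sequence of sheaves $0\to F\to E\to G\to0$,
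\begin{equation}\label{eq:cell}
\text{the flags in $V_E$ with given $I_F$ form a variety of dimension $\varphi-h$.}
\end{equation}

\section{Subscheme consisting of the most unstable sheaves}\label{s:center}

In this section and the next, $X$ is any projective scheme. Fix an ample line bundle $H$. For a pure sheaf $E$ with maximal destabilizing subsheaf $F$, let $\tau(E)$ be the pair consisting of the reduced Hilbert polynomial $p(F)$ and the multiplicity of $F$. We order these pairs lexicographically.

Let $\cE$ be a flat family of pure sheaves of type $v$ over $S$, not all semistable. The function $\tau(\cE_s)$ takes finitely many values \cite[Section 2.3]{HL}. Let $\tau(\cE)$ be the largest one. It determines a Hilbert polynomial, and we let $P\to S$ be the relative Quot-scheme of quotients of $\cE$ whose kernels have this polynomial.

\begin{lem}\label{lem:closed}
The morphism $P\to S$ is a closed immersion. Its image consists of the points $s$ with $\tau(\cE_s)=\tau(\cE)$.
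\end{lem}

\begin{proof}
Let $F\subset\cE_s$ give a point of $P$, and let $F'$ be the maximal destabilizing subsheaf of $\cE_s$. The maximality of $\tau(\cE)$ gives $p(F')=p(F)$, so $F\subset F'$. It also shows that the multiplicity of $F'$ is at most that of $F$. Hence $F=F'$. Thus $P\to S$ is injective with the stated image. It is unramified because $\Hom(F,\cE_s/F)=0$. Being proper, it is a closed immersion.
\end{proof}

Let $\widetilde S\to S$ be the blowing-up along $P$, with exceptional divisor $D$. The universal quotient pulls back to a quotient $\cE|_D\to\cG$. Let $\cW$ be the elementary transform. The next lemma extends \cite[Corollary 3.4]{Ya1}.

\begin{lem}\label{lem:nonsplit}
For every $x\in D$, the sequence $0\to G\to\cW_x\to F\to0$ induced by \eqref{eq:W} does not split.
\end{lem}

\begin{proof}
We work over the local ring $(R,\mm)$ of $\widetilde S$ at $x$. Let $t$ be an equation of $D$, and put $R'=R/t\mm$. Suppose that there is a retraction $\cW_x\to G$. Let $\mathcal N$ be the kernel of $\cW\to\cW_x\to G$, and put $\cG'=\cE/\mathcal N$. Then
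\[ t\mm\cE\subset\mm\cW\subset\mathcal N,\qquad t\cE+\mathcal N=\cW . \]
So $\cG'$ is a sheaf over $R'$ with $\cG'/t\cG'=\cG$ and $t\cG'=\cW/\mathcal N=G$. The multiplication map $G=tR'\otimes\cG\to t\cG'=G$ is the identity, because we started from a retraction. By the local criterion, $\cG'$ is flat over $R'$.

Therefore $\operatorname{Spec}R'\to S$ factors through $P$. Since the ideal of $P$ generates $tR$, we get $t\in t\mm$. Hence $t=0$, which is absurd.
\end{proof}

\begin{prop}\label{prop:stop}
We have $\tau(\cW_x)<\tau(\cE)$ for all $x\in\widetilde S$. If the passage from $(S,\cE)$ to $(\widetilde S,\cW)$ is repeated, then all members of the family are semistable after finitely many steps. This remains true if the base is replaced by an open subscheme after each step.
\end{prop}

\begin{proof}
The inequality is clear for $x\notin D$. For $x\in D$, let $F'$ be the maximal destabilizing subsheaf of $\cW_x$. Nonzero subsheaves of $G$ have reduced Hilbert polynomial less than $p(F)$, and $F$ is semistable. So $p(F')\le p(F)$, and in case of equality $F'$ embeds in $F$. If the multiplicities were also equal, then $F'\to F$ would be an isomorphism, contrary to Lemma \ref{lem:nonsplit}.

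All the sheaves that occur in the process are therefore pure, with fixed Hilbert polynomial and with maximal slope bounded above. They form a bounded family \cite[Theorem 3.3.7]{HL}, on which $\tau$ takes finitely many values. So the process stops.
\end{proof}

\section{Blowing-ups connecting $M_{H_1}(v)$ with $M_{H_2}(v)$}\label{s:roof}

We prove Theorem \ref{thm:A}. Put $M_i=M_{H_i}(v)$. There is a good quotient $\pi:R\to M_1$ by a general linear group $\GL$, where $R$ is an open subscheme of a Quot-scheme and carries a $\GL$-linearized family $\cE$. Let $U_1\subset M_1$ be the set of S-equivalence classes all of whose members are $H_2$-semistable. It is open, since $\pi$ maps invariant closed sets to closed sets. Define $U_2\subset M_2$ likewise.

Suppose that $U_1\ne M_1$, and apply Section \ref{s:center} to $(R,\cE)$ with $H=H_2$. The ideal $I$ of the center $P$ is invariant. We descend the blowing-up as in \cite{Ki}. The algebra $\bigoplus_n(\pi_*I^n)^{\GL}$ is of finite type over $\OO_{M_1}$. Hence
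\[ M'=\Proj\bigoplus_{n\ge0}(\pi_*I^n)^{\GL} \]
is the blowing-up of $M_1$ along the ideal $(\pi_*I^n)^{\GL}$, for any sufficiently divisible $n$. The zero set of this ideal is $\pi(P)$.

Let $R'\subset\widetilde R$ be the open set where some invariant local section of some $\pi_*I^n$, $n>0$, generates $\OO(-nD)$. Then $R'\to M'$ is a good quotient, because taking invariants commutes with localization at an invariant element. The transform $\cW|_{R'}$ is again linearized, and nothing has changed over $M_1\setminus\pi(P)$.

We repeat this with $(R',\cW,M')$ in place of $(R,\cE,M_1)$. By Proposition \ref{prop:stop} we reach a family of $H_2$-semistable sheaves. Its classifying morphism is invariant, so it descends. We obtain
\begin{equation}\label{eq:half}
M_1\overset{\phi_1}{\longleftarrow}\widetilde M_1\overset{\psi_1}{\longrightarrow}M_2,
\quad\text{and symmetrically}\quad
M_2\overset{\phi_2}{\longleftarrow}\widetilde M_2\overset{\psi_2}{\longrightarrow}M_1 ,
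\end{equation}
where $\phi_i$ is a sequence of blowing-ups. The complement of the exceptional divisors of $\phi_i$ is exactly $U_i$. Indeed, no center meets $U_i$, and over the complement of the exceptional divisors the final family is the original one.

Put $U=U_1\cap\psi_1^{-1}(U_2)$. The morphism $\psi_2\psi_1\pi$ on $\pi^{-1}(U)$ classifies $\cE$, so $\psi_2\psi_1$ is the identity on $U$. By symmetry, $\psi_1$ identifies $U$ with $U_2\cap\psi_2^{-1}(U_1)$. This is the open subscheme described in the Introduction.

Now pull back the first center of $\phi_2$ by $\psi_1$, and blow up $\widetilde M_1$ along it. The result is a closed subscheme of the fiber product over $M_2$ of $\widetilde M_1$ and the first blowing-up of $M_2$. So we can pull back the second center, and so on. In the end we get a closed subscheme
\[ \widehat M\subset\widetilde M_1\times\widetilde M_2 \]
which is an iterated blowing-up of $M_1$. The complement of all its exceptional divisors is $U$, embedded diagonally. An effective Cartier divisor remains one after a blowing-up, so $U$ is the complement of an effective Cartier divisor in $\widehat M$. Therefore $\widehat M$ is the scheme-theoretic closure of $U$ in $\widetilde M_1\times\widetilde M_2$. This description is symmetric in the indices. Thus $\widehat M$ is also obtained from $M_2$ by the same procedure, which gives \eqref{eq:roof}.

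If the $M_i$ are fine moduli schemes of stable sheaves, we apply Section \ref{s:center} directly to their universal sheaves, and no descent is needed. The final family on $\widetilde M_1$ is the pull-back by $\psi_1$ of the universal sheaf of $M_2$, up to a line bundle, and similarly on $\widetilde M_2$. Quot-schemes commute with base change, and by Lemma \ref{lem:elm} so do the elementary transforms in question. This proves the last assertions of Theorem \ref{thm:A}.\qed

\medskip
For torsion-free sheaves on a nonsingular variety, the construction also applies with fixed determinant. The determinant of the transformed family is constant on a scheme-theoretically dense open set, and hence everywhere.

\section{Extensions annihilated by a two-form}\label{s:count}

From now on $X$ is a nonsingular surface with $p_g>0$. We enlarge $\cS$ to a compact convex neighborhood, and fix $r$ and a norm on $\Num(X)_{\mathbb R}$. In this section $H\in\cS$ is a positive multiple of an ample line bundle. Constants implied by $O(\ )$ depend only on $X$, $r$, $\cS$ and on the constants implied in the hypotheses. In particular, they are independent of $H$, $c_1$ and $c_2$. Note that effective divisors of degree $O(1)$ lie in finitely many numerical classes.

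\begin{lem}\label{lem:hom}
Let $F$ and $G$ be torsion-free of rank at most $r$, with $\slp_{H,\max}F-\slp_{H,\min}G\le O(1)$. Then $\hom(G,F)=O(1)$.
\end{lem}

\begin{proof}
Let $V\subset\mathcal Hom(G,F)$ be generated by the global sections. By the tensor product theorem \cite[Theorem 3.1.4]{HL}, $c_1(V)\cdot H\le O(1)$. Saturating one section at a time, we filter $V$ with torsion-free quotients of rank one, each having a section. Their first Chern classes are effective, so each has degree $O(1)$. A line bundle of bounded degree has boundedly many sections.
\end{proof}

We say that a set of isomorphism classes \emph{has at most $m$ parameters} if it is covered by countably many families with bases of dimension at most $m$. Since $\CC$ is uncountable, a constructible subset of a moduli scheme with at most $m$ parameters has dimension at most $m$. Versal families show that the sheaves with $\ext^1(F,F)\le m$ have at most $m$ parameters. When we count parameters we may fix any discrete invariants, and we may stratify bases so that Ext groups form vector bundles.

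Call a torsion-free sheaf $F$ of rank $\rho\le r$ \emph{normalized} if $c_1(F)$ and the maximal and minimal $H$-slopes of $F$ are $O(1)$. By Lemma \ref{lem:hom}, Serre duality and Riemann--Roch, such a sheaf satisfies $h^0(F)=O(1)$ and
\begin{equation}\label{eq:norm}
\begin{gathered}
\chi(F)=-\Delta(F)+O(1),\qquad h^1(F)=\Delta(F)+O(1),\\
\ext^1(F,F)=2\rho\Delta(F)+O(1).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:BN}
Let $\cK$ be an effective divisor of degree $O(1)$. The normalized sheaves $F$ of rank $\rho$ and discriminant $\delta$ which are locally free along $\cK$ and satisfy $h^0(F|_{\cK})\ge u$ have at most $2\rho\delta-\rho u+O(1)$ parameters.
\end{lem}

\begin{proof}
We use induction on the number of components of $\cK$, counted with multiplicity. This number is $O(1)$. If $\cK=0$, we may assume $u\le0$, and \eqref{eq:norm} applies. Otherwise write $\cK=C+\cK'$ with $C$ integral.

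Let $T\subset F|_C$ be the saturation of the subsheaf generated by global sections, and put $Q=F|_C/T$ and $n=\chi(T)$. Since $T$ contains a trivial bundle with finite colength, $h^1(T)=O(1)$. Since $H^0(T)=H^0(F|_C)$, we get $h^0(Q)\le h^1(T)=O(1)$. Also $\chi(Q)=-n+O(1)$. We claim that
\begin{equation}\label{eq:curve}
h^0(T(-\cK'))\le n+O(1),\qquad \hom(Q(-C),T)\le\rho n+O(1).
\end{equation}
Let $\bar T$ and $\bar Q$ be the pull-backs modulo torsion to the normalization of $C$. They contain $T$ and $Q$ with colength at most $\rho\,p_a(C)=O(1)$. Thus $\deg\bar T=n+O(1)$, $\deg\bar Q=-n+O(1)$ and $h^0(\bar Q)=O(1)$. As $\bar T$ contains a trivial bundle of full rank, $h^1(\bar T(-\cK'))=O(1)$, and by Serre duality
\[ h^1(\bar Q^\vee(C)\otimes\bar T)\le\rho\,h^1(\bar Q^\vee(C))=O(1). \]
Since $\Hom(Q(-C),T)\subset\Hom(\bar Q(-C),\bar T)$, Riemann--Roch gives \eqref{eq:curve}.

Put $F'=\Ker(F\to Q)$. It is locally free along $\cK$ because $Q$ is pure or zero. It is normalized because $F(-C)\subset F'\subset F$. From $F'/F(-C)=T$ and \eqref{eq:norm} we get $\Delta(F')=\delta-n+O(1)$. Every section of $F|_{\cK}$ lies in $F'/F(-\cK)$, and there is an exact sequence
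\[ 0\longrightarrow T(-\cK')\longrightarrow F'/F(-\cK)\longrightarrow F'|_{\cK'}\longrightarrow0 . \]
Hence $h^0(F'|_{\cK'})\ge u-n-O(1)$. For fixed $n$, the inductive hypothesis shows that the sheaves $F'$ have at most
\[ 2\rho(\delta-n)-\rho(u-n)+O(1)=2\rho\delta-\rho u-\rho n+O(1) \]
parameters. Finally, $F(-C)=\Ker(F'\to T)$ is determined by $F'$ and the quotient $F'|_C\to T$, whose kernel is $Q(-C)$. By \eqref{eq:curve} the Quot-scheme of $F'|_C$ has dimension at most $\rho n+O(1)$ at this point. The lemma follows.
\end{proof}

Now let $\cK$ be any member of $|K_X|$; it may be reducible or non-reduced. For a line bundle $L$ on $X$ and a vector bundle $V$ of rank $O(1)$ on $\cK$, we have
\begin{equation}\label{eq:twist}
h^0(V\otimes L)\le h^0(V)+O(\|L\|+1).
\end{equation}
Indeed, by Kodaira vanishing and Castelnuovo--Mumford regularity, $L^{-1}(m)$ is globally generated for some $m=O(\|L\|+1)$. So $V\otimes L$ embeds in $V(m)$.

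\begin{lem}\label{lem:tensor}
Let $V$ and $W$ be vector bundles of rank at most $r$ on $\cK$, whose degrees on all components are $O(1)$. Then
\[ h^0(V\otimes W)\le\rk V\cdot h^0(W)+2\rk W\cdot h^0(V)+O(1). \]
\end{lem}

\begin{proof}
Put $\rho=\rk W$. The local rings of $\cK$ at its generic points are quotients of discrete valuation rings. Over such a ring, a submodule of a free module of rank $\rho$ is generated by $\rho$ elements. So if a subsheaf of a vector bundle of rank $\rho$ on $\cK$ is generically generated by global sections, then it is generically generated by $\rho$ general sections.

Let $T\subset W$ be the saturation of the subsheaf generated by global sections, and put $Q=W/T$. There is a map $\OO_{\cK}^{\rho}\to T$ with finite cokernel. Hence $h^1(T)=O(1)$, and $h^1(V\otimes T)\le\rho\,h^1(V)=\rho\,h^0(V)+O(1)$. Since $\chi(V\otimes T)=\rk V\cdot\chi(T)+O(1)$, we obtain
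\[ h^0(V\otimes T)\le\rk V\cdot h^0(W)+\rho\,h^0(V)+O(1). \]

The sheaf $Q$ is pure or zero, and $h^0(Q)\le h^1(T)=O(1)$. By purity, $h^0(Q(-m))$ decreases strictly with $m$ until it vanishes. So $h^0(Q(-m))=0$ for some $m=O(1)$. By duality, the subsheaf $Q^*=\mathcal Hom(Q,\omega_{\cK})$ of $W^\vee\otimes\omega_{\cK}$ satisfies $H^1(Q^*(m))=0$. Thus $Q^*(m+1)$ is globally generated, and there is a map $\OO_{\cK}^\rho\to Q^*(m+1)$ with finite cokernel. Its dual is an injection $Q\to\omega_{\cK}(m+1)^{\rho}$. By \eqref{eq:twist}, $h^0(V\otimes Q)\le\rho\,h^0(V)+O(1)$. Adding the two estimates proves the lemma.
\end{proof}

We consider extensions
\begin{equation}\label{eq:ext}
0\longrightarrow F_1\longrightarrow E\longrightarrow F_2\longrightarrow0
\end{equation}
in which $E$ has type $v$, and $F_1$, $F_2$ are nonzero $H$-slope-semistable torsion-free sheaves of the same slope. Let $a\in\Ext^1(F_2,F_1)$ be the extension class.

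\begin{prop}\label{prop:count}
\begin{enumerate}
\item The extensions \eqref{eq:ext} have at most $(2r-1)\Delta+O(1)$ parameters.
\item Fix the types of $F_1$, $F_2$ and a nonzero $\kappa\in H^0(K_X)$. The extensions \eqref{eq:ext} with $\kappa a=0$ in $\Ext^1(F_2,F_1(K_X))$ have at most
\[ (2r-1)\Delta+\chi(F_1,F_2)+O(1) \]
parameters. The constant does not depend on $\kappa$ or on the types.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r_i=\rk F_i$, $\Delta_i=\Delta(F_i)$ and
\[ \xi=\frac{c_1(F_1)}{r_1}-\frac{c_1(F_2)}{r_2},\qquad w=-\frac{r_1r_2}{2r}\,\xi^2 . \]
Then $\Delta=\Delta_1+\Delta_2+w$, and $\Delta_i\ge0$ by Bogomolov's inequality. Since $\xi\cdot H=0$ and $\cS$ is compact, the Hodge index theorem gives $w\ge0$ and $\|\xi\|=O(\sqrt w)$. By Riemann--Roch, the numbers $-\chi(F_2,F_1)$ and $-\chi(F_1,F_2)$ are
\begin{equation}\label{eq:RR}
r_2\Delta_1+r_1\Delta_2+rw\pm\tfrac12r_1r_2\,\xi\cdot K_X+O(1).
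\end{equation}
By Lemma \ref{lem:hom} they differ from the corresponding $\ext^1$ by $O(1)$. Hence
\begin{equation}\label{eq:total}
2r_1\Delta_1+2r_2\Delta_2+\ext^1(F_2,F_1)=2r\Delta+\chi(F_1,F_2)+O(1).
\end{equation}
Choose line bundles $L_i$, depending only on the types, such that $F_i\otimes L_i$ is normalized. Then $\|L_1-L_2\|=O(\sqrt w+1)$. By \eqref{eq:norm}, the quantity \eqref{eq:total} bounds the number of parameters of the extensions up to $O(1)$. Since $r\ge2$, \eqref{eq:RR} is at least $\Delta-O(1)$. This proves (1).

For (2), let $\cK$ be the divisor of $\kappa$. Let $F_i'\supset F_i$ be the sheaf which equals $F_i^{\vee\vee}$ near $\cK$ and $F_i$ off $\cK$. We fix the numbers
\[ j_i=\operatorname{length}(F_i'/F_i),\qquad u_i=h^0(F_i'\otimes L_i|_{\cK}), \]
and put $\Delta_i'=\Delta(F_i')=\Delta_i-j_i$. The restriction sequence and \eqref{eq:norm} give
\begin{equation}\label{eq:u}
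u_i\le\Delta_i'+O(1).
\end{equation}
Moreover $u_i=O(1)$ if $r_i=1$, by \eqref{eq:twist}.

The quotients of length $j>0$ of a vector bundle of rank $r_i$ which are supported at a given point form a scheme of dimension $r_ij-1$ \cite{EL}. So those supported on $\cK$ have at most $r_ij$ parameters. Together with Lemma \ref{lem:BN}, this shows that the pairs $(F_1,F_2)$ have at most
\begin{equation}\label{eq:pairs}
\sum_i\bigl(2r_i\Delta_i-r_i(u_i+j_i)\bigr)+O(1)
\end{equation}
parameters.

Let $e$ be the rank of multiplication by $\kappa$ on $\Ext^1(F_2,F_1)$, and $e'$ its rank on $\Ext^1(F_2',F_1')$. Consider
\[ \Ext^1(F_2',F_1)\to\Ext^1(F_2',F_1')\overset{\kappa}{\to}\Ext^1(F_2',F_1'(K_X))\to\Ext^1(F_2,F_1'(K_X)). \]
Since the $F_i'$ are locally free along $\cK$, both $\Ext^1(F_2',F_1'/F_1)$ and $\Ext^1(F_2'/F_2,F_1'(K_X))$ vanish. So the first map is surjective and the last is injective. The composite factors through multiplication by $\kappa$ on $\Ext^1(F_2,F_1)$. Therefore $e\ge e'$.

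The kernel of $\kappa$ on $\Ext^1(F_2',F_1')$ is a quotient of $\Hom(F_2',F_1'(K_X)|_{\cK})$. Write $\{1,2\}=\{i,l\}$ with $r_i\ge r_l$. By Serre duality on $\cK$ and \eqref{eq:twist}, the dual of $F_2'\otimes L_2|_{\cK}$ has $h^0\le u_2+O(1)$. So Lemma \ref{lem:tensor} and \eqref{eq:twist} bound the dimension of the kernel by $r_iu_l+2r_lu_i+O(\sqrt w+1)$. Applying \eqref{eq:RR} to $F_1'$ and $F_2'$, we get
\[ e\ge r_l(\Delta_i'-2u_i)+r_i(\Delta_l'-u_l)+rw-O(\sqrt w+1). \]
We divide by $r_l$, and use $e\ge e/r_l$, $r\ge2r_l$ and \eqref{eq:u}. This gives
\[ e\ge(\Delta_i'-2u_i)+(\Delta_l'-u_l)+2w-O(\sqrt w+1). \]
We have $2u_i\le r_iu_i+O(1)$, also when $r_i=1$. Consequently
\begin{equation}\label{eq:gain}
e+r_1(u_1+j_1)+r_2(u_2+j_2)\ge\Delta_1+\Delta_2+2w-O(\sqrt w+1)\ge\Delta-O(1).
\end{equation}
For a given pair $(F_1,F_2)$, the class $a$ varies in a space of dimension $\ext^1(F_2,F_1)-e$. Now (2) follows from \eqref{eq:total}, \eqref{eq:pairs} and \eqref{eq:gain}.
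\end{proof}

\section{The exceptional divisor and an incidence scheme}\label{s:inc}

We treat two situations together. In both, a positive multiple of $H$ lies in $\cS$.
\begin{enumerate}
\item[(a)] The schemes $M_\pm$ and $P\subset M_-$ are those of Fact \ref{fact}.
\item[(b)] The schemes $M_\pm$ are the rank-two moduli schemes of \cite{Ya1}, the class $H$ lies on the wall, and $P$ is the part $P^{\ff}$ of the center. There are no flags, and we put $\varphi=h=0$. The assertions of Fact \ref{fact}(3) hold by \cite[Lemma 1.6 and Section 2]{Ya1}.
\end{enumerate}
In case (b), $P$ lies in the stable locus. A universal sheaf exists \'etale locally near $P$, and also on $P$ itself \cite[Section 5]{Ya1}. The constructions below do not depend on its choice.

Let $0\to\cF\to\cE|_P\to\cG\to0$ be the universal destabilizing sequence. The relative version of \eqref{eq:cone} is a perfect complex on $P$ whose fibers have no cohomology in degrees $\le0$. Locally it is therefore a complex $C^1\to C^2\to\cdots$ of vector bundles. The cokernels of $(C^2)^\vee\to(C^1)^\vee$ form a coherent sheaf $\cA$ on $P$. For any $P$-scheme and any line bundle $L$ on it, homomorphisms $\cA\to L$ correspond to extensions of $\cF$ by $\cG\otimes L$.

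Put $Y=\PP(\cA)$ and $\eta=c_1(\OO_Y(1))$. The universal extension
\begin{equation}\label{eq:univ}
0\longrightarrow\cG\otimes\OO_Y(1)\longrightarrow\mathcal V\longrightarrow\cF\longrightarrow0
\end{equation}
is nontrivial at every point. It defines a morphism $\pi_+:Y\to M_+$. Let $\pi_-:Y\to P\subset M_-$ be the projection.

Let $\widetilde M\to M_-$ be the blowing-up along $P$, with exceptional divisor $D$, and let $\cW$ be the elementary transform. Lemmas \ref{lem:elm} and \ref{lem:nonsplit} hold here with the same proofs; in case (a) each operation is performed on the sheaf and on the bundles $\Gamma_i$. (See also \cite[Section 5]{Ya2}.) Thus \eqref{eq:W} defines a $P$-morphism
\[ j:D\longrightarrow Y,\qquad j^*\OO_Y(1)=\OO_D(-D),\qquad j^*\mathcal V=\cW|_D . \]

Forgetting the flags, a point of $Y$ gives classes $a\in\Ext^1(G,F)$ and $b\in\Ext^1(F,G)$. The trace $\tr(b\circ a)$, formed in families, is a section $\theta$ of the vector bundle $H^2(\OO_X)\otimes\OO_Y(1)$ of rank $p_g$. We call its zero scheme $Y_0\subset Y$ the \emph{incidence scheme}. The next argument is that of \cite[Lemma 8.1]{Ya1}.

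\begin{lem}\label{lem:trace}
As sets, $j(D)\subset Y_0$.
\end{lem}

\begin{proof}
Let $x\in D$, and take $R$, $\mm$, $t$ as in the proof of Lemma \ref{lem:nonsplit}. For large $l$, the element $t$ is nonzero in $A=R/(t\mm+\mm^l)$. So $A\to\bar A=A/tA$ is a small extension. The obstruction to lifting the quotient sheaf $\cE_{\bar A}\to\cG_{\bar A}$ to $A$ is the class of the extension
\[ 0\longrightarrow tG\longrightarrow\Ker(\cE_A\to\cG_{\bar A})/tF\longrightarrow\cF_{\bar A}\longrightarrow0 . \]
The natural map from $\cW$ to the middle term identifies this class with $b$. Its image $\pm b\circ a\in\Ext^2(G,G)$ is the obstruction to lifting the sheaf $\cG_{\bar A}$ \cite[Section 2.A]{HL}. The trace of this obstruction is the obstruction to lifting $\det\cG_{\bar A}$, by \cite[Theorem 4.5.3]{HL}, whose proof does not use stability. It vanishes because $\Pic(X)$ is smooth.
\end{proof}

\begin{prop}\label{prop:div}
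There is a constant $d_0=d_0(X,r,\cS)$ such that the following hold for $n>\varphi+(2r-1)\Delta+d_0$.
\begin{enumerate}
\item Both $\pi_-(Y)$ and $\pi_+(Y)$ have dimension less than $n$.
\item Every $(n-1)$-cycle on $Y_0$ is equal in $\CH_{n-1}(Y)$ to $\eta^{p_g}\cap\zeta$ for some $\zeta\in\CH_{n-1+p_g}(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The sheaves underlying the points of $\pi_\pm(Y)$ are extensions of the form \eqref{eq:ext}. So (1) follows from Proposition \ref{prop:count}(1).

For (2) we may assume that $P$ is connected, so that the types of $F$, $G$ and the set $I_F$ are constant. On the fiber of $Y$ over a point of $P$, the section $\theta$ consists of $p_g$ linear forms. The form belonging to $\kappa\in H^0(K_X)=H^2(\OO_X)^\vee$ sends $b$ to its Serre pairing with $\kappa a$, up to sign. Since $H^1$ of \eqref{eq:cone} maps onto $\Ext^1(F,G)$, this form is zero only if $\kappa a=0$.

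Let $B\subset P$ be the closure of the constructible set where the forms are linearly dependent. We apply Proposition \ref{prop:count}(2) and \eqref{eq:cell} to each $\kappa$, and then let $\kappa$ vary in its space of dimension $p_g$. We get
\[ \dim B\le(2r-1)\Delta+\chi(F,G)+\varphi-h+O(1). \]
Every fiber of $\pi_-$ has dimension at most $\ext^1(F,G)+h=-\chi(F,G)+h+O(1)$. Hence we can choose $d_0$ so that
\begin{equation}\label{eq:bad}
\dim\pi_-^{-1}(B)<n-1 .
\end{equation}

For a locally closed $T\subset P\setminus B$, consider the refined Gysin map of $\theta$ \cite[Section 6.2]{Fu},
\[ \theta^!:\CH_{*+p_g}(Y|_T)\longrightarrow\CH_*(Y_0|_T). \]
We claim that it is surjective. We may assume that $T$ is reduced and nonempty. Over a suitable nonempty open $T'\subset T$, the inclusion $Y_0\subset Y$ is the product of $T'$ with a linear subspace of codimension $p_g$ in a projective space; either space may be empty. There the claim follows from the projective bundle theorem. The map $\theta^!$ commutes with push-forward from closed subschemes and with restriction to open ones. So the claim follows from the localization sequences for $T'\subset T$ and Noetherian induction.

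Let $z$ be an $(n-1)$-cycle on $Y_0$. By the claim, there is a class $\zeta$ on $Y$ such that $z=\theta^!\zeta$ over $P\setminus B$. The image of $\theta^!\zeta$ in $\CH_*(Y)$ is $\eta^{p_g}\cap\zeta$. Therefore $z-\eta^{p_g}\cap\zeta$ comes from $\CH_{n-1}(\pi_-^{-1}(B))$, which is zero by \eqref{eq:bad}.
\end{proof}

\section{Donaldson polynomials of subvarieties}\label{s:don}

We begin with situation (a). For a family $(\cE,\Gamma_\bullet)$ of sheaves with flag, put $x_i=c_1(\Gamma_i)-c_1(\Gamma_{i-1})$. To a tautological class $\gamma$ we attach
\[ \tilde\gamma(\cE)=\frac1{N!}\,\gamma(\cE)\prod_{i<l}(x_l-x_i). \]
The product is the Euler class of the tangent bundle of the flag variety. The class $\tilde\gamma$ depends only on the classes of $\cE$ and $\Gamma_i$ in $K$-theory. It is unchanged if the whole family is twisted by a line bundle from the base.

\begin{prop}\label{prop:step}
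Let $Z_-\subset M_-$ be a subvariety of dimension $n>\varphi+(2r-1)\Delta+d_0$, and let $Z_+\subset M_+$ be its strict transform. Then $\int_{Z_-}\tilde\gamma=\int_{Z_+}\tilde\gamma$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:div}(1), $Z_-\not\subset P$. Let $\widetilde Z\subset\widetilde M$ be the strict transform of $Z_-$, and put $D_Z=D\cap\widetilde Z$. The families $\cE$ and $\cW$ define birational morphisms from $\widetilde Z$ to $Z_-$ and $Z_+$. There are classes $\gamma_i\in H^*(P,\QQ)$ such that
\[ \tilde\gamma\bigl(\cF\oplus(\cG\otimes L)\bigr)=\sum_{i\ge0}\gamma_i\,c_1(L)^i \]
for every line bundle $L$ on a $P$-scheme. We first show that
\begin{equation}\label{eq:diff}
\int_{Z_-}\tilde\gamma-\int_{Z_+}\tilde\gamma=\int_{j_*[D_Z]}\ \sum_{i\ge1}\gamma_i\,\eta^{i-1}.
\end{equation}

Blow up $\widetilde Z\times\PP^1$ along $D_Z\times\{\infty\}$, as in \cite[Section 5.1]{Fu}. The exceptional divisor is a $\PP^1$-bundle $\rho:\Pi\to D_Z$. The fiber over $\infty$ is the sum of $\Pi$ and a copy of $\widetilde Z$, on which $\Pi$ cuts out $D_Z$. Pull back $\cE$, and take its elementary transform along $\Pi$ with respect to the quotient $\rho^*\cG$. By Lemma \ref{lem:elm}, the new family restricts to $\cE$ on the fiber over $0$, to $\cW$ on the copy of $\widetilde Z$ over $\infty$, and to an extension of $\cF$ by $\cG(-\Pi)$ on $\Pi$. Since the two fibers are homologous, the left side of \eqref{eq:diff} equals
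\[ \int_\Pi\ \sum_{i\ge0}\gamma_i\,c_1(\OO(-\Pi))^i . \]
The normal bundle of the center is $\OO(D_Z)\oplus\OO$. Hence $\rho_*\bigl(c_1(\OO(-\Pi))^i\cap[\Pi]\bigr)$ is zero for $i=0$, and is $c_1(\OO(-D_Z))^{i-1}\cap[D_Z]$ for $i\ge1$. This gives \eqref{eq:diff}.

Since $p_g>0$, Lemma \ref{lem:trace} and Proposition \ref{prop:div}(2) give $j_*[D_Z]=\eta\cap\zeta'$ for an $n$-cycle $\zeta'$ on $Y$. By \eqref{eq:univ}, the right side of \eqref{eq:diff} is then
\[ \int_{\zeta'}\ \sum_{i\ge1}\gamma_i\,\eta^i=\int_{\zeta'}\bigl(\pi_+^*\tilde\gamma-\pi_-^*\tilde\gamma\bigr). \]
It vanishes, because $\pi_{\pm*}\zeta'=0$ by Proposition \ref{prop:div}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every point of the segment $[H_1,H_2]$ has a positive multiple in the convex set $\cS$. Suppose that an $H_1$-semistable sheaf fails to be slope-stable for $H_1$ or for $H_2$. Then it is strictly slope-semistable for some rational point of the segment \cite[Section 4.C]{HL}. By Proposition \ref{prop:count}(1), such sheaves have at most $(2r-1)\Delta+O(1)$ parameters. After enlarging $d_0$, we see that the members of a dense open set $Z^\circ\subset Z_1$ are slope-stable for $H_1$ and $H_2$, and hence along the whole segment.

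The walls are locally finite. Mark the two ends, the points where a wall crosses the segment transversally, and one rational point between any two consecutive points of these kinds. Then any two consecutive marked points can be named $H$ and $H'$ so that every $H'$-slope-semistable sheaf of type $v$ is $H$-slope-semistable. We replace the marked points by integral multiples, and use the same $n_0$ for all of them.

For a marked point $H$ and a parameter $\sigma$ in a chamber, let $Z_{H,\sigma}\subset M_{H,\sigma}$ be the closure of the set of all $(E,\Gamma_\bullet)$ with $E\in Z^\circ$. It is a subvariety of dimension $\dim Z_1+\varphi$. By Proposition \ref{prop:step}, the number
\[ I(H)=\int_{Z_{H,\sigma}}\tilde\gamma \]
does not depend on $\sigma$. Taking $s=0$, we see that it does not depend on the auxiliary line bundle used to define $\nu_\sigma$ either.

Let $H$ and $H'$ be consecutive as above, and use $H'$ as the auxiliary line bundle. Fix a general $\delta$, and then a large $s$. Let $(E,\Gamma_\bullet)$ belong to $M_{H',(0,\delta)}$. Then $E$ is $H$-slope-semistable. Let $0\ne F\subsetneq E$ be saturated with the same $H$-slope. If $\slp_{H'}F<\slp_{H'}E$, then $\nu_{(s,\delta)}(F)<\nu_{(s,\delta)}(E)$, because $s$ is large and the sheaves $F$ form a bounded family. If the $H'$-slopes are equal, the same inequality follows from $(0,\delta)$-stability. So the universal family defines a morphism $M_{H',(0,\delta)}\to M_{H,(s,\delta)}$. It maps $Z_{H',(0,\delta)}$ birationally onto $Z_{H,(s,\delta)}$. Thus $I(H')=I(H)$, and consequently $I(H_1)=I(H_2)$.

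Finally, let $\sigma=(0,\delta)$ with $\delta$ small and general. The sheaves underlying the points of $M_{H_i,\sigma}$ are then $H_i$-semistable. We obtain a morphism $Z_{H_i,\sigma}\to Z_i$ whose general fiber is the flag variety, of Euler number $N!$. The projection formula gives $I(H_i)=\int_{Z_i}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We are in situation (b), with $D=D^{\ff}$. On $Y$ put $m_\pm=\pi_\pm^*\mu(\alpha)$, so that $j^*m_\pm=\mu_\pm(\alpha)|_D$. Since $c_1(G)=-f/2$, the sequence \eqref{eq:univ} gives $m_+-m_-=\lambda\eta$ with $\lambda=f\cdot\alpha/2$. Put
\[ S(x)=\sum_{i=0}^{k-1}m_+^i\,m_-^{k-1-i}\,x^i . \]
By Proposition \ref{prop:div}(1), $(m_--xm_+)S(x)=m_-^k-x^km_+^k=0$. In other words,
\[ \lambda\eta\,S(x)=(1-x)\,m_+S(x). \]
By Lemma \ref{lem:trace} and Proposition \ref{prop:div}(2), $j_*[V]=\eta^{p_g}\cap\zeta$ for some $\zeta$. Therefore
\begin{equation}\label{eq:order}
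\lambda^{p_g}\int_{j_*[V]}S(x)=(1-x)^{p_g}\int_\zeta m_+^{p_g}S(x).
\end{equation}
This proves the divisibility when $f\cdot\alpha\ne0$. Since \eqref{eq:poly} is polynomial in $\alpha$, it holds for all $\alpha$.

If $c_2$ is large with respect to $\cS$, then $D^{\ff}$ has pure dimension $d-1$, where $d=4c_2-3\chi(\OO_X)>3c_2+d_0$. By \cite[Section 6]{Ya1}, the value of $C(c_2,\ff)$ on $\alpha^d$ is $\pm\lambda$ times the value of \eqref{eq:poly} at $x=1$, with $k=d$ and with $V$ replaced by the cycle $[D^{\ff}]$. This gives the last assertion.
\end{proof}

\section{Sharpness of the bounds}\label{s:sharp}

If $X$ has Picard number one, stability does not depend on the polarization. In all other cases the range \eqref{eq:range} cannot be enlarged by more than a constant, even for the Donaldson polynomial itself.

\begin{prop}\label{prop:sharp}
Suppose that $X$ has $p_g>0$ and Picard number at least two, and let $r\ge2$. There are $c_1$, $H_1$, $H_2$ and a constant $d_1$ such that the following holds for infinitely many $c_2>0$. Both moduli schemes consist of slope-stable sheaves, and some subvariety $Z_1\subset M_{H_1}(v)$ which meets $U$ has dimension $k\ge(2r-1)\Delta-d_1$ and satisfies
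\[ \int_{Z_1}\mu(H_2)^k\ne\int_{Z_2}\mu(H_2)^k . \]
\end{prop}

\begin{proof}
Take any ample $H_2$, and let $g>0$ generate $H_2\cdot\Num(X)$. Choose a line bundle $c_1$ with $c_1\cdot H_2=g$. Adding a large class orthogonal to $H_2$, we may assume that $c_1$ is negative on some ample class. The class $c_1$ is primitive, and an open cone meets every residue class of a lattice. So there is an ample $H_1$ with $c_1\cdot H_1<0$ which is proportional to an integral linear form $\ell$ on $\Num(X)$ with $\ell(c_1)\equiv1\bmod r$. For both polarizations, slope-semistable sheaves of type $v$ are then slope-stable.

Let $M_i\subset M_{H_i}(v)$ be the moduli scheme with determinant $c_1$. For large $c_2$ it is normal and irreducible of dimension $d=2r\Delta+O(1)$ \cite[Chapter 9]{HL}. Let $P(c_2)\subset M_2$ be the closed set of $H_1$-unstable sheaves, and let $k(c_2)$ be the dimension of its locally free part. We first show that
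\begin{equation}\label{eq:k}
k(c_2)=(2r-1)\Delta+O(1)\quad\text{for large }c_2 .
\end{equation}
The upper bound was seen in the proof of Theorem \ref{thm:B}. For the lower bound, consider nontrivial extensions $0\to\OO_X\to E\to G\to0$. If $r\ge3$, let $G$ be an $H_2$-slope-stable bundle of rank $r-1$ with Chern classes $(c_1,c_2)$; such bundles exist by \cite[Chapter 5]{HL}. If $r=2$, let $G$ be the ideal of $c_2$ general points twisted by $c_1$. In this case a general $E$ is locally free by the Cayley--Bacharach condition.

Each such $E$ is $H_1$-unstable. It is $H_2$-stable for the following reason. A saturated destabilizing subsheaf $E'$ has degree at least $g$, and so does its image in $G$. This image then has rank $r-1$ and degree $g$, and $E'\cap\OO_X=0$. Thus $E/E'$ is torsion-free of rank one and degree zero, and contains $\OO_X$. So it equals $\OO_X$, and the extension splits, a contradiction.

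The sheaves $G$ have at least $2(r-1)\Delta-O(1)$ moduli, and $\ext^1(G,\OO_X)\ge\Delta-O(1)$. The extension is determined by $E$ and a section of $E$, and $h^0(E)=O(1)$. This proves \eqref{eq:k}.

Since $k(c_2)-2c_2$ tends to infinity, infinitely many $c_2$ satisfy
\begin{equation}\label{eq:record}
k(c_2)\ge k(c_2-l)+2l\quad\text{for all }l\ge0 .
\end{equation}
Fix a large such $c_2$, and put $P=P(c_2)$, $k=k(c_2)$ and $c=d-k>0$. A multiple of $\mu(H_i)$ is globally generated on $M_i$. For a suitable multiple, the resulting morphism $u$ from $M_2$ to a projective space identifies $E$ and $E'$ if and only if $E^{\vee\vee}\simeq E'^{\vee\vee}$ and the zero-cycles of $E^{\vee\vee}/E$ and $E'^{\vee\vee}/E'$ agree (\cite{Li}, \cite[Section 8.2]{HL}). So \eqref{eq:record} gives $\dim u(P)=k$. The class $\mu(H_1)$ is numerically trivial on the fibers of $u$, since the sheaves of one fiber agree near a general curve.

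Let $M_2\overset{\phi}{\leftarrow}\widetilde M_2\overset{\psi}{\to}M_1$ be as in \eqref{eq:half}. Both morphisms are birational. Consider the $\QQ$-line bundles $\Lambda_1=\psi^*\mu(H_1)$ and $\Lambda_2=\phi^*\mu(H_1)$. An elementary transform with quotient $G$ changes the determinant line bundle $\mu(H_1)$ by $\rk G\,(\slp_{H_1}G-\slp_{H_1}E)$ times the exceptional divisor; compare \cite[Lemma 6.1]{Ya1}. These coefficients are negative. Hence
\[ \Lambda_2-\Lambda_1=D , \]
where $D$ is an effective $\QQ$-Cartier divisor with support $\phi^{-1}(P)$. Choose a sufficiently divisible $n$ such that $n\mu(H_1)$ is globally generated on $M_1$. Then $\OO(-nD)$ is generated by the ideal $J=\phi_*\OO(-nD)$ of $\OO_{M_2}$.

Let $W\subset\widetilde M_2$ be the inverse image under $u\phi$ of a general linear subspace of codimension $k$. It has pure dimension $c$, and none of its components lies in $D$. The set $\phi(W)\cap P$ lies in finitely many fibers of $u$. At least one of them is a single point $x$, given by a locally free sheaf. Since $\Lambda_2$ is numerically trivial on $D\cap W$,
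\[ (\Lambda_2^c-\Lambda_1^c)\cdot W=\Lambda_1^{c-1}\cdot D\cdot W . \]
Each of these fibers contributes a nonnegative amount, because $\Lambda_1$ is nef. Over $x$ the class $\Lambda_1$ is numerically $-D$. So the contribution of $x$ is $n^{-c}$ times the Samuel multiplicity of $J$ on $\phi_*[W]$ at $x$ \cite[Section 4.3]{Fu}, which is positive. We conclude that
\begin{equation}\label{eq:pos}
\phi^*\mu(H_2)^k\cdot(\Lambda_2^c-\Lambda_1^c)>0 .
\end{equation}

Intersect $c$ general members of $\psi^*|n\mu(H_1)|$. All components of the resulting $k$-cycle meet $U$. Let $z_1$ and $z_2$ be its images in $M_1$ and $M_2$, so that $z_2$ is the strict transform of $z_1$. Theorem \ref{thm:B}, applied to the subvariety $M_1$, gives
\[ \mu(H_2)^k\cdot z_1=n^c\int_{M_1}\mu(H_2)^k\mu(H_1)^c=n^c\,\phi^*\mu(H_2)^k\cdot\Lambda_2^c . \]
On the other hand, $\mu(H_2)^k\cdot z_2=n^c\,\phi^*\mu(H_2)^k\cdot\Lambda_1^c$. By \eqref{eq:pos} these numbers differ. So some component $Z_1$ of $z_1$ has the required property.
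\end{proof}

\begin{rem}\label{rem:order}
The exponent in Theorem \ref{thm:C} cannot be raised. Suppose that $q(X)=0$, and take $\ff=(f,0,0)$ with $c_2=-f^2/4$ large. Each component of $Y$ is then a product $\PP^{a}\times\PP^{b}$, where $a$ and $b$ are large and $a+b=d-1+p_g$ by Riemann--Roch. If $h_-$ and $h_+$ are the two hyperplane classes, then $m_\pm=\pm\lambda h_\pm$. The morphism $j$ is finite, because $\OO_D(-D)$ is ample over $P$. Hence $j_*[D^{\ff}]$ is a positive multiple of $\eta^{p_g}$ on each component of $Y$. By \eqref{eq:order}, when $f\cdot\alpha\neq0$ the polynomial \eqref{eq:poly} for $[D^{\ff}]$ is a nonzero constant times $x^{b-p_g}(1-x)^{p_g}$.
\end{rem}

\begin{thebibliography}{GRT}

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[EG]{EG} G. Ellingsrud and L. G\"ottsche, \emph{Variation of moduli spaces and Donaldson invariants under change of polarization}, J. Reine Angew. Math. \textbf{467} (1995).

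\bibitem[EL]{EL} G. Ellingsrud and M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999).

\bibitem[FQ]{FQ} R. Friedman and Z. Qin, \emph{Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces}, Comm. Anal. Geom. \textbf{3} (1995).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GRT]{GRT} D. Greb, J. Ross and M. Toma, \emph{A master space for moduli spaces of Gieseker-stable sheaves}, Transform. Groups \textbf{24} (2019); arXiv:1605.06642.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Jo]{Jo} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985).

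\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[Li]{Li} J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{37} (1993).

\bibitem[MW]{MW} K. Matsuki and R. Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997).

\bibitem[Mo]{Mo} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. \textbf{1972}, Springer, 2009; see also arXiv:math/0210211.

\bibitem[OG]{OG} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996).

\bibitem[Ya1]{Ya1} K. Yamada, \emph{A sequence of blowing-ups connecting moduli of sheaves and the Donaldson polynomial under change of polarization}, J. Math. Kyoto Univ. \textbf{43}, no.~4; arXiv:0704.2866.

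\bibitem[Ya2]{Ya2} K. Yamada, \emph{Blowing-ups describing the polarization change of moduli schemes of semistable sheaves of general rank}, Comm. Algebra \textbf{38} (2010); arXiv:0704.2870.

\end{thebibliography}

\end{document}
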